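\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[title]{appendix}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vW}{\mathbf W}
\newcommand{\vf}{\mathbf f}
\newcommand{\vg}{\mathbf g}
\newcommand{\vh}{\mathbf h}
\newcommand{\vm}{\mathbf m}
\newcommand{\vphi}{\boldsymbol\varphi}
\newcommand{\vpsi}{\boldsymbol\psi}
\newcommand{\vxi}{\boldsymbol\xi}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
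\newcommand{\dt}{\,{\rm d}t}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\newtheorem{defi}{Definition}[section]
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{proposition}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{corollary}[defi]{Corollary}
\newtheorem{remark}[defi]{Remark}

\begin{document}

\title{Homogenization of compressible non-Newtonian flows in perforated domains:
nonlinear Darcy's law and the Leibenson equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study evolutionary compressible non-Newtonian flows in a periodically perforated
domain whose holes have the same size $\e$ as the period. The viscous stress is
generated by a convex potential of $r$-growth, which covers power-law, Carreau and
yield stress fluids. For large finite energy data with vacuum allowed and vanishing
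initial kinetic energy, and under explicit conditions on the exponents, we show that
the density converges strongly and that the limit obeys a nonlinear Darcy's law.
Power-law fluids lead to the anisotropic Leibenson equation. If $r$ is at least the
space dimension, the Reynolds number in the pores may be any positive power of $\e$.
The result holds for finite energy weak solutions whenever they exist. It also holds
under a regularization of the potential that may vanish arbitrarily fast, for which
we construct global solutions. This appears to be the first homogenization result for
flows that are both compressible and non-Newtonian.
\end{abstract}

\section{Introduction}

Filtration through a porous medium can be described on two levels. In the pores one
solves the equations of fluid mechanics with the no-slip condition. On large scales one
uses a diffusion equation for the density, and it is the task of homogenization to
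derive the second description from the first. One of the most studied large scale
models is the doubly nonlinear equation
\begin{equation}\label{leib}
\partial_t\vr=\dive\big(|\nabla\vr^q|^{r'-2}\nabla\vr^q\big),\qquad r'=\frac r{r-1},
\end{equation}
known as the Leibenson equation \cite{Lei45} or the equation of non-Newtonian
polytropic filtration. It is usually obtained by postulating a nonlinear Darcy's law
and inserting it in the mass balance; see \cite{BDGLS23} for the modelling and the
regularity theory.

Our purpose is to derive equations of this type from the compressible system
\begin{equation}\label{NS}
\begin{cases}
\partial_t\vr_\e+\dive(\vr_\e\vu_\e)=0,&\text{in }(0,T)\times\Om_\e,\\
\e^\lambda\big(\partial_t(\vr_\e\vu_\e)+\dive(\vr_\e\vu_\e\otimes\vu_\e)\big)
-\e\dive\mathbb S_\e+\nabla p(\vr_\e)=\vr_\e\vf,&\text{in }(0,T)\times\Om_\e,\\
\mathbb S_\e\in\partial F_\e(\e D\vu_\e),&\text{in }(0,T)\times\Om_\e,\\
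\vu_\e=0,&\text{on }(0,T)\times\partial\Om_\e,
\end{cases}
\end{equation}
in dimension $d\ge2$, with initial density $\vr_{0,\e}$ and initial momentum
$\vm_{0,\e}$. The unknowns are the density $\vr_\e$ and the velocity $\vu_\e$, whose
symmetric gradient is $D\vu_\e$. The force
$\vf\in L^\infty((0,T)\times\Om;\R^d)$ is given. For Newtonian fluids this is the
scaling of \cite{HNO25,GBNN26}, and $\e^{\lambda-1}$ is the Reynolds number in the
pores. We make the following assumptions, with $r,\gamma>1$ and $c_0,c_1>0$.

\begin{itemize}
\item Pressure: $p\in C([0,\infty))\cap C^2((0,\infty))$ satisfies
\begin{equation}\label{ass-p}
p(0)=0,\qquad p'>0\ \text{on }(0,\infty),\qquad
c_0z^{\gamma-1}\le p'(z)\le c_1z^{\gamma-1}\ \text{for }z\ge1.
\end{equation}

\item Dissipation potential: $F$ is a nonnegative convex function on the symmetric
matrices with $F(0)=0$. Writing $\vxi^D=\vxi-\frac1d(\tr\vxi)\mathbb I$, we have
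$F(\vxi)>0$ if $\vxi^D\ne0$, and
\begin{equation}\label{ass-F}
c_0|\vxi^D|^r-c_1\le F(\vxi)\le c_1(1+|\vxi|^r).
\end{equation}

\item Optional regularization: with $m=\max\{r,3\}$,
\begin{equation}\label{ass-Fe}
F_\e(\vxi)=
\begin{cases}
F(\vxi)+\sigma_\e|\vxi|^m,&|\tr\vxi|\le\ell_\e,\\
+\infty,&|\tr\vxi|>\ell_\e,
\end{cases}
\end{equation}
where $\sigma_\e\in[0,1]$ and $\ell_\e\in[1,\infty]$ satisfy $\sigma_\e\to0$ and
$\ell_\e\to\infty$, at any rate. The choice $\sigma_\e=0$, $\ell_\e=\infty$, that is
$F_\e=F$, is allowed.
\end{itemize}
Examples are the power-law, Carreau and Herschel--Bulkley potentials
\[
\tfrac1r|\vxi|^r,\qquad \tfrac1r\big((1+|\vxi|^2)^{r/2}-1\big),\qquad
|\vxi^D|+\tfrac1r|\vxi|^r.
\]
For $r=2$ the last one describes a Bingham fluid.

\medskip

We next specify the geometry. Let $Y=(-\frac12,\frac12)^d$, and let $\cO\subset Y$ be
the closure of a nonempty Lipschitz domain such that $Y\setminus\cO$ is connected. The
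porosity is $\theta=|Y\setminus\cO|$. For a bounded Lipschitz domain $\Om\subset\R^d$
we set
\[
\Om_\e=\Om\setminus\bigcup_{k\in K_\e}\e(k+\cO),\qquad
K_\e=\{k\in\Z^d:\ \e(k+\overline Y)\subset\Om\}.
\]

\medskip

Let us recall what is known in this setting. Darcy's law for the incompressible Stokes
system was proved by Tartar \cite{Tartar80}, and Allaire \cite{Allaire90} determined
the limits for smaller holes. For incompressible non-Newtonian fluids, Lions and
Sanchez-Palencia \cite{LSP81} studied the Bingham model, and Bourgeat and Mikeli\'c
\cite{BM96} the power-law and Carreau models. Evolutionary flows and smaller holes were
treated by Lu and Qian \cite{LQ24} and by H\"ofer, Lu and Oschmann \cite{HLO24}.
Douanla, Fotso Tachago and Woukeng \cite{DFW26} considered Orlicz growth with slip
conditions.

For compressible Newtonian fluids, the porous medium equation was derived formally by
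D\'iaz \cite{Diaz99} and rigorously by Masmoudi \cite{Masmoudi02}, whose three
dimensional result corresponds to $\gamma\ge3$ and $\lambda=4$. Feireisl, Novotn\'y and
Takahashi \cite{FNT10} included heat conduction. H\"ofer, Ne\v casov\'a and Oschmann
\cite{HNO25} obtained convergence rates for $\gamma\ge2$ and $\lambda$ above a
threshold larger than one, provided the limit is regular. Gahn, Bhandari, Ne\v casov\'a
and Neuss-Radu \cite{GBNN26} reached $\gamma>\frac95$ and $\lambda>1+\frac3\gamma$ for
conservative forces. Lu \cite{Lu26} treated steady flows past smaller holes.

We know of no result, however, for fluids that are compressible and non-Newtonian at the
same time, and the two groups of arguments do not combine directly. In the Newtonian case
weak convergence is enough to pass to the limit in the stress. In the incompressible case
the nonlinear stress is identified by testing with the velocity, which removes the
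pressure. In \eqref{NS} the same test produces $p(\vr_\e)\dive\vu_\e$, and the energy
only bounds $p(\vr_\e)$ in $L^1$ and $\e\dive\vu_\e$ in $L^r$.

In this paper we carry out the limit for all the potentials above. We assume neither
regularity nor positivity of the limit density.

\subsection{Notations}

We write $q'$ for the conjugate exponent of $q$, and $L^q_0$ for the functions in $L^q$
with zero mean. We set $r^*=\frac{dr}{d-r}$ if $r<d$, and $r^*=\infty$ otherwise.
Functions on $\Om_\e$ are extended by zero to $\R^d$. The parameter $\e$ runs through a
sequence tending to zero, and the constants $c,C>0$ do not depend on it. Let
\[
P(z)=z\int_1^z\frac{p(s)}{s^2}\,{\rm d}s,\qquad
E_\e(t)=\int_{\Om_\e}\Big(\frac{\e^\lambda}2\vr_\e|\vu_\e|^2+P(\vr_\e)\Big)(t)\dx,
\]
and let $E_{0,\e}$ be the energy of the initial data. The function $P$ is continuous on
$[0,\infty)$, with $zP''=p'$ and $cz^\gamma-C\le P(z)\le C(1+z^\gamma)$. The inviscid
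terms of the momentum equation are collected in
\[
\cI_\e(\vphi)=\int_0^T\!\!\int_{\Om_\e}\Big(\e^\lambda\vr_\e\vu_\e\cdot\partial_t\vphi
+\e^\lambda\vr_\e\vu_\e\otimes\vu_\e:\nabla\vphi+p(\vr_\e)\dive\vphi
+\vr_\e\vf\cdot\vphi\Big)\dx\dt.
\]
Following Feireisl, Liao and M\'alek \cite{FLM15}, we express the momentum and energy
balances by one inequality.

\begin{defi}\label{def-sol}
A pair $(\vr_\e,\vu_\e)$ is a finite energy variational solution of \eqref{NS} if
\begin{itemize}
\item $0\le\vr_\e\in L^\infty(0,T;L^\gamma(\Om_\e))$,
$\vu_\e\in L^r(0,T;W^{1,r}_0(\Om_\e))$ and
$\vr_\e|\vu_\e|^2\in L^\infty(0,T;L^1(\Om_\e))$;

\item for all $\phi\in C_c^\infty([0,T)\times\R^d)$,
\begin{equation}\label{cont}
\int_0^T\!\!\int_{\Om_\e}(\vr_\e\partial_t\phi+\vr_\e\vu_\e\cdot\nabla\phi)\dx\dt
+\int_{\Om_\e}\vr_{0,\e}\phi(0)\dx=0;
\end{equation}

\item for a.e.\ $\tau\in(0,T)$ and all $\vphi\in C_c^\infty((0,\tau)\times\Om_\e;\R^d)$,
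\begin{equation}\label{VI}
E_\e(\tau)+\int_0^\tau\!\!\int_{\Om_\e}F_\e(\e D\vu_\e)+\cI_\e(\vphi)
\le E_{0,\e}+\int_0^\tau\!\!\int_{\Om_\e}\big(\vr_\e\vf\cdot\vu_\e+F_\e(\e D\vphi)\big).
\end{equation}
\end{itemize}
\end{defi}

Every finite energy weak solution in the usual sense is a variational solution. Indeed,
its momentum equation reads $\cI_\e(\vphi)=\iint\mathbb S_\e:\e D\vphi$. We add this to
the energy inequality and use
$\mathbb S_\e:\e D(\vphi-\vu_\e)\le F_\e(\e D\vphi)-F_\e(\e D\vu_\e)$.

The limit is described by a cell problem. Let
\[
\cW=\{\vw\in W^{1,r}_{\rm per}(Y;\R^d):\ \dive\vw=0,\ \vw=0\text{ in }\cO\},\qquad
\overline\vw=\int_Y\vw\dy.
\]
The effective potential and its convex conjugate are
\begin{equation}\label{eff}
\cF(\vv)=\min_{\vw\in\cW,\ \overline\vw=\vv}\int_YF(D\vw)\dy,\qquad
\cF^*(\vg)=\max_{\vw\in\cW}\int_Y\big(\vg\cdot\vw-F(D\vw)\big)\dy.
\end{equation}

\subsection{Main results}

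\begin{theorem}[nonlinear Darcy's law]\label{thm-1}
Assume \eqref{ass-p}--\eqref{ass-Fe} with
\begin{equation}\label{ass-exp}
r>\frac{2d}{d+2},\qquad\gamma>r',\qquad\frac1\gamma+\frac2{r^*}<1,
\end{equation}
and let
\begin{equation}\label{ass-lambda}
\lambda>\lambda_0:=\max\Big\{1,\frac2r\Big\}
+d\Big(\frac2r-1+\frac2{(\gamma-1)r^*}\Big)_+.
\end{equation}
Let $(\vr_\e,\vu_\e)$ be finite energy variational solutions of \eqref{NS} such that,
for some $0\le\vr_0\in L^\gamma(\Om)$,
\begin{equation}\label{ass-data}
\|\vr_{0,\e}-\vr_0\|_{L^\gamma(\Om_\e)}\to0,\qquad
\e^\lambda\int_{\Om_\e}\frac{|\vm_{0,\e}|^2}{\vr_{0,\e}}\dx\to0.
\end{equation}
Then, along a subsequence,
\[
\|\vr_\e-\vr\|_{L^q(0,T;L^\gamma(\Om_\e))}\to0\ \text{ for all }q<\infty,\qquad
\vu_\e\to\vu\ \text{ weakly in }L^r((0,T)\times\Om),
\]
where $0\le\vr\in L^\infty(0,T;L^\gamma(\Om))$ and
$p(\vr)\in L^{r'}(0,T;W^{1,r'}(\Om))$. The limit satisfies
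\begin{equation}\label{lim-cont}
\int_0^T\!\!\int_\Om(\theta\vr\,\partial_t\phi+\vr\vu\cdot\nabla\phi)\dx\dt
+\theta\int_\Om\vr_0\phi(0)\dx=0\quad\text{for all }\phi\in C_c^\infty([0,T)\times\R^d),
\end{equation}
and the nonlinear Darcy's law
\begin{equation}\label{darcy}
\vu\in\partial\cF^*\big(\vr\vf-\nabla p(\vr)\big)\quad\text{a.e.\ in }(0,T)\times\Om.
\end{equation}
\end{theorem}

\begin{remark}\label{rem-1}
We comment on the assumptions and on the proof.
\begin{itemize}
\item We have $\lambda_0=1$ if $r\ge d$, and also if $2<r<d$ and
$\gamma\ge1+\frac{2(d-r)}{d(r-2)}$. In these cases the theorem covers the whole range
$\lambda>1$. For $\lambda\le1$, inertia does not drop out of the cell problem even
formally; see \cite{HNO25}.

\item For Newtonian fluids in three dimensions the conditions become $\gamma>2$ and
$\lambda>\frac\gamma{\gamma-1}$. This threshold is lower than the value
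$1+\frac3\gamma$ in \cite{GBNN26}. The range $\frac95<\gamma\le2$ of that paper is not
covered here.

\item No extension or higher integrability of the pressure is used. We truncate the
oscillating solenoidal test functions on the cells where the mass is very large or very
small. Such a truncation is not solenoidal, and the pressure term that it creates carries
a factor $\e^{-1}$. The main estimate, Proposition \ref{prop-osc}, shows that a quadratic
measure of the density oscillations within the cells is $o(\e)$. Consequently the
truncation only replaces $p(\vr_\e)$ by a bounded function of $\vr_\e$.

\item Modifying the test function on an exceptional set in order to identify a monotone
stress is the principle of the truncation methods \cite{FMS03,BDS13}. It was combined
with cut-off functions in domains with small holes in \cite{LQZ26}. Our last step is a
convex form of Minty's trick, in the manner of Sandier and Serfaty \cite{SS04}. It
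compares the limit of \eqref{VI} with a chain rule for the internal energy.
\end{itemize}
\end{remark}

For Newtonian fluids, finite energy weak solutions exist if $\gamma>\frac d2$
\cite{Lions98,FNP01}. For a general nonlinear stress with $F_\e=F$, their existence is a
separate problem which we do not address; see \cite{AFN21,BLS26}. Feireisl, Liao and
M\'alek \cite{FLM15} showed that variational solutions exist for a class of shear
thickening fluids whose bulk viscosity keeps $\dive\vu$ bounded. Their argument adapts to
\eqref{ass-Fe}, and so Theorem \ref{thm-1} applies to a nonempty class of solutions for
every $F$ and every $\vr_0$.

\begin{theorem}[solutions at the pore scale]\label{thm-2}
Fix $\e$, and assume \eqref{ass-p}--\eqref{ass-Fe} with $\sigma_\e>0$ and
$\ell_\e<\infty$. Let $\vr_{0,\e}\in C^1(\overline{\Om_\e})$ be strictly positive, and
let $\vm_{0,\e}=0$. Then \eqref{NS} has a finite energy variational solution.
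\end{theorem}

The exponent $\gamma$ only restricts the pressure at large densities. For bounded data
it therefore puts no restriction on the polytropic exponent in the limit equation.

\begin{corollary}[Leibenson equation]\label{cor}
In Theorem \ref{thm-1}, let $F(\vxi)=\frac1r|\vxi|^r$, $\vf=0$ and
$\vr_0\le\overline\vr$. Suppose that $p(z)=z^n$ on $[0,\overline\vr]$ for some $n>0$,
and put $q=n+r-1$. Then $\mathbf K=\nabla\cF^*$ is well defined, odd and positively
homogeneous of degree $r'-1$. The limit density satisfies $0\le\vr\le\overline\vr$ and
$\vr^q\in L^{r'}(0,T;W^{1,r'}(\Om))$, and it is a weak solution of
\begin{equation}\label{leib-2}
\theta\,\partial_t\vr=\Big(\frac nq\Big)^{r'-1}\dive\mathbf K(\nabla\vr^q)
\end{equation}
with initial value $\vr_0$ and zero flux through $\partial\Om$.
\end{corollary}

Equation \eqref{leib-2} is \eqref{leib} with the anisotropy inherited from the cell. As
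$n$ varies, $q$ runs through the whole slow diffusion range $q(r'-1)>1$.

\medskip

Section \ref{sec-pre} contains a weighted inverse of the divergence and the facts we need
about the cell problem. Theorem \ref{thm-1} and Corollary \ref{cor} are proved in Section
\ref{sec-proof}, and Theorem \ref{thm-2} in Section \ref{sec-ex}. The appendices contain
an elementary inequality and the chain rule.

\section{Preliminaries}\label{sec-pre}

\subsection{Weighted inverse of divergence}

We use Bogovskii's operator in the following form; see \cite{GHH06} and \cite{CM10}.

\begin{proposition}\label{prop-bog}
Let $A\subset\R^d$ be a bounded Lipschitz domain. There is a linear operator
$B_A:C_c^\infty(A)\to C_c^\infty(A;\R^d)$ such that $\dive B_Ag=g$ whenever
$\int_Ag=0$, and, for all $1<q<\infty$,
\[
\|B_Ag\|_{W^{1,q}(A)}\le C\|g\|_{L^q(A)},\qquad
\|B_Ag\|_{L^q(A)}\le C\|g\|_{(W^{1,q'}(A))'}.
\]
If $A$ is convex and $\kappa\in C_c^\infty(A)$ has integral one, we may take
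\begin{equation}\label{bog-formula}
B_Ag(x)=\int_Ag(y)(x-y)\int_1^\infty\kappa\big(y+t(x-y)\big)t^{d-1}\dt\dy.
\end{equation}
\end{proposition}

Our local estimates take place on a block of $3^d$ cells:
\[
Q=\big(-\tfrac32,\tfrac32\big)^d,\qquad G=Q\setminus\bigcup_{k\in\Z^d}(k+\cO),\qquad
\delta(y)=\prod_{i=1}^d\big(\tfrac94-y_i^2\big)_+.
\]
The function $\delta$ is Lipschitz on $\R^d$, and $\log\delta$ is concave on $Q$. We need
a right inverse of the divergence that preserves decay at $\partial Q$.

\begin{lemma}\label{lem-bog}
There is a linear operator $\cB$, bounded from $L^q_0(G)$ to $W^{1,q}_0(G;\R^d)$ for all
$1<q<\infty$, such that $\dive\cB g=g$. It maps functions in $C_c^\infty(G)$ with zero
mean into $C_c^\infty(G;\R^d)$. For every $n\ge1$,
\begin{equation}\label{bog-1}
\big\|\delta^{1-n}(|\cB g|+|\nabla\cB g|)\big\|_{L^q(G)}\le C\|\delta^{-n}g\|_{L^q(G)}.
\end{equation}
If moreover $1<s<r^*$ and $g=\dive\vh+h_0$ in $\mathcal D'(\R^d)$, where $\vh$ and $h_0$
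vanish outside $G$, then
\begin{equation}\label{bog-2}
\|\delta^{1-n}\cB g\|_{L^s(G)}
\le C\big(\|\delta^{-n}\vh\|_{L^s(G)}+\|\delta^{-n}h_0\|_{L^r(G)}\big).
\end{equation}
\end{lemma}

\begin{proof}
We first prove both bounds for the operator $B_Q$ of \eqref{bog-formula}. Its kernel
vanishes unless $x$ lies on a segment from $y$ to a point of $\supp\kappa$. In that case,
by concavity of $\log\delta$,
\[
\delta(x)\ge\min\Big\{\delta(y),\min_{\supp\kappa}\delta\Big\}\ge c\,\delta(y).
\]
Hence $B_Qg$ does not change on the open set $\{\delta<2^{-k}\}$ if we multiply $g$, or
$\vh$ and $h_0$, by the indicator function of $\{c\delta<2^{-k}\}$. We apply Proposition
\ref{prop-bog} to the truncated data, noting that $L^r(Q)\subset(W^{1,s'}(Q))'$. On the
layer $\{2^{-k-1}\le\delta<2^{-k}\}$, the left-hand sides of \eqref{bog-1} and
\eqref{bog-2} are then at most $C2^{k(n-1)}2^{-kn}=C2^{-k}$ times the right-hand sides.
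Summing over the layers gives the two bounds for $B_Q$.

Now choose a cube $Q'\Subset Q$ that contains all the holes of $Q$, and
$\chi_0\in C_c^\infty(Q')$ with $\chi_0=1$ near these holes. Put $G'=G\cap Q'$ and
\[
\cB g=(1-\chi_0)B_Qg+B_{G'}\big(\chi_0g+\nabla\chi_0\cdot B_Qg\big).
\]
The argument of $B_{G'}$ equals $\dive(\chi_0B_Qg)$ and vanishes in the holes, so it has
zero mean on $G'$. Thus $\dive\cB g=g$. The second term of $\cB g$ is supported in
$\overline{G'}$, where $\delta\ge c$, and is estimated by Proposition \ref{prop-bog}.
\end{proof}

\subsection{The cell problem}

We fix $0\le\eta\in C_c^\infty((-1,1)^d)$ with $\sum_{j\in\Z^d}\eta(\cdot-j)=1$. Let
$\cW_0$ be the set of smooth elements of $\cW$ that vanish near $\cO$. Let
$\mathcal T_\tau$ be the set of finite sums
\[
\vW(t,x,y)=\sum_l\phi_l(t,x)\vw_l(y),\qquad
\phi_l\in C_c^\infty((0,\tau)\times\Om),\quad\vw_l\in\cW_0.
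\]

\begin{lemma}\label{lem-cell}
Every vector of $\R^d$ is the mean of an element of $\cW_0$, and $\cW_0$ is dense in
$\cW$. The extrema in \eqref{eff} are attained, and $\cF$, $\cF^*$ are nonnegative
conjugate convex functions that vanish at the origin. For
$\vg\in L^{r'}((0,\tau)\times\Om;\R^d)$,
\begin{equation}\label{sup}
\sup_{\vW\in\mathcal T_\tau}\int_0^\tau\!\!\int_\Om\int_Y
\big(\vg\cdot\vW-F(D_y\vW)\big)=\int_0^\tau\!\!\int_\Om\cF^*(\vg).
\end{equation}
\end{lemma}

\begin{proof}
If $\chi\in C_c^\infty(Y)$ equals one near $\cO$, then
$e_1-\partial_2(\chi y_2)e_1+\partial_1(\chi y_2)e_2$ belongs to $\cW_0$ and has mean
$e_1$. The other directions are treated in the same way.

Any $\vw\in\cW$ is the limit in $W^{1,r}$ of smooth periodic fields $\vw_n$ vanishing
near $\cO$. The function $\eta\dive\vw_n\in C_c^\infty(G)$ has zero mean and tends to
zero in $L^r$. Therefore the fields $\vw_n-\sum_jB_G(\eta\dive\vw_n)(\cdot-j)$ belong to
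$\cW_0$ and converge to $\vw$.

The statements on \eqref{eff} follow from \eqref{ass-F}, the inequalities of Korn and
Poincar\'e, and the direct method.

In \eqref{sup} the inequality ``$\le$'' is clear. The functional on the left is
continuous on $L^r((0,\tau)\times\Om;\cW)$, in which $\mathcal T_\tau$ is dense. Take a
dense sequence $(\vw_l)$ in $\cW$ with $\vw_1=0$, and select at each $(t,x)$ the best of
$\vw_1,\dots,\vw_L$. Monotone convergence as $L\to\infty$ gives ``$\ge$''.
\end{proof}

\section{Proof of Theorem \ref{thm-1}}\label{sec-proof}

\subsection{Uniform estimates}

For $\vv\in W^{1,r}_0(\Om_\e;\R^d)$ we have
\[
\|\vv\|_{L^r}\le C\e\|\nabla\vv\|_{L^r}\le C\e\|(D\vv)^D\|_{L^r}.
\]
The first inequality holds because $\vv$ vanishes on a fixed fraction of each cube
$\e(j+Q)$. The second is the trace-free Korn inequality in $\R^d$. We take $\vphi=0$ in
\eqref{VI} and bound the work of $\vf$ by $C\|\vr_\e\|_{L^{r'}}\|\vu_\e\|_{L^r}$. Since
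$r'<\gamma$, the inequalities of Young and Gronwall give
\begin{equation}\label{unif}
\|\vr_\e\|_{L^\infty L^\gamma}+\e^\lambda\|\vr_\e|\vu_\e|^2\|_{L^\infty L^1}
+\|\vu_\e\|_{L^rL^r}+\e\|\nabla\vu_\e\|_{L^rL^r}+\|\vr_\e\vu_\e\|_{L^rL^1}\le C.
\end{equation}
Returning to \eqref{VI}, we find $\cI_\e(\vphi)\le C(1+\|\e\nabla\vphi\|_{L^m}^m)$
whenever $|\e\dive\vphi|\le\ell_\e$. By homogeneity,
\begin{equation}\label{I-bound}
|\cI_\e(\vphi)|\le C\big(\|\e\nabla\vphi\|_{L^m}
+\ell_\e^{-1}\|\e\dive\vphi\|_{L^\infty}\big),\qquad
\vphi\in C_c^\infty((0,T)\times\Om_\e;\R^d),
\end{equation}
where the norms are taken in space and time.

As $\vr_\e\in L^{r'}$ and $\nabla\vu_\e\in L^r$, the DiPerna--Lions theory \cite{DL89}
applies to \eqref{cont}. Thus, for $b\in C^1([0,\infty))$ with $b$ and $zb'$ bounded,
\begin{equation}\label{renorm}
\partial_tb(\vr_\e)+\dive(b(\vr_\e)\vu_\e)
+\big(\vr_\e b'(\vr_\e)-b(\vr_\e)\big)\dive\vu_\e=0
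\quad\text{in }\mathcal D'((0,T)\times\R^d).
\end{equation}

\medskip

We now localize these bounds. By \eqref{ass-exp} and \eqref{ass-lambda} we can fix
$s\in(2\gamma',r^*)$ such that $\alpha:=2\gamma'/s\in(0,1)$ satisfies
\begin{equation}\label{alpha}
\lambda>\max\Big\{1,\frac2r\Big\}+d\Big(\frac2r-1+\frac\alpha\gamma\Big)_+.
\end{equation}
Fix $N\ge4/\alpha$, and define a weight and a weighted mean by
\[
\omega=\delta^N\Big/\int_G\delta^N\dy,\qquad\av h=\int_Gh\,\omega\dy.
\]
Sums over $j$ are taken over $J_\e=\{j\in\Z^d:\e(j+\overline Q)\subset\Om\}$ unless
stated otherwise. For $j\in J_\e$ and $y\in G$ we write
$(\vr_j,\vu_j)(t,y)=(\vr_\e,\vu_\e)(t,\e(j+y))$, and we set
\[
M_j(t)=\av{\vr_j},\qquad R_j(t)=\|\vr_j\|_{L^\gamma(G)},\qquad
U_j(t)=\|\vu_j\|_{W^{1,r}(G)}.
\]
The blocks have bounded overlap, so \eqref{unif} implies
\begin{equation}\label{unif-loc}
\e^d\sum_jR_j^\gamma\le C,\qquad\int_G\vr_j|\vu_j|^2\dy\le C\e^{-d-\lambda},\qquad
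\e^d\sum_j\int_0^TU_j^r\dt\le C.
\end{equation}
By \eqref{cont}, we have $M_j\in W^{1,r}(0,T)$ and
\begin{equation}\label{dM}
\e|M_j'|=\Big|\int_G\vr_j\vu_j\cdot\nabla\omega\dy\Big|
\le C\int_G\vr_j|\vu_j|\delta^{N-2}\dy.
\end{equation}
The next lemma shows that inertia is negligible after division by the local mass.

\begin{lemma}\label{lem-kin}
There are functions $\Gamma_j(t)\ge0$ with
\begin{equation}\label{Gamma}
\e^{\lambda}\,\e^d\sum_j\int_0^T\Gamma_j\dt=o(\e)
\end{equation}
such that, for a.e.\ $t$ and every function $z$ with $\|z\|_{L^s(G)}\le U_j$,
\begin{equation}\label{kin}
\int_G\vr_j|\vu_j||z|\delta^{N-4}\dy\le C(1+M_j)\Gamma_j,\qquad
\Big(\int_G\vr_j|\vu_j|\delta^{N-2}\dy\Big)^2\le C(1+M_j)^2\Gamma_j.
\end{equation}
\end{lemma}

\begin{proof}
We have $\delta^{N-4}\le C\omega^{1-\alpha}$ and
$(1-\alpha)+\frac\alpha\gamma+\frac2s=1$. H\"older's inequality gives
\[
\int_G\vr_j|z|^2\delta^{N-4}\dy\le C\int_G(\vr_j\omega)^{1-\alpha}\vr_j^\alpha|z|^2\dy
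\le C(1+M_j)\Theta_j,\qquad\Theta_j:=R_j^\alpha U_j^2.
\]
By Sobolev embedding, the same bound holds with $\vu_j$ in place of $z$. By the
Cauchy--Schwarz inequality and \eqref{unif-loc}, the first integral in \eqref{kin} is
therefore at most
$C(1+M_j)\min\{\Theta_j,(\e^{-d-\lambda}\Theta_j)^{1/2}\}$. This proves the first
inequality with
\[
\Gamma_j=\Theta_j\quad\text{if }r\ge2,\qquad
\Gamma_j=\e^{-(d+\lambda)(1-r/2)}\,\Theta_j^{r/2}\quad\text{if }r<2.
\]
The second follows from the first, since its left-hand side is at most
$CM_j\int_G\vr_j|\vu_j|^2\delta^{N-4}\dy$.

For \eqref{Gamma} we use $R_j\le C\e^{-d/\gamma}$. If $r\ge2$, H\"older's inequality in
$j$ with exponents $\frac r{r-2}$ and $\frac r2$ yields
\[
\e^d\sum_j\Gamma_j\le C\e^{-d(\frac2r-1+\frac\alpha\gamma)_+}
\Big(\e^d\sum_jU_j^r\Big)^{2/r}.
\]
If $r<2$, then
$\e^\lambda\Gamma_j\le C\e^{\frac r2(\lambda-d(\frac2r-1+\frac\alpha\gamma))}U_j^r$.
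In both cases \eqref{Gamma} follows from \eqref{alpha} and \eqref{unif-loc}.
\end{proof}

\subsection{Oscillations of the density in the cells}

From now on $b(z)=z/(1+z)$. We measure the oscillation of the density in the block $j$ by
\[
V_j=\big\langle p(\vr_j)\big(b(\vr_j)-\av{b(\vr_j)}\big)\big\rangle
=\frac12\iint_{G\times G}\big(p(\vr_j)-p(\vr_j')\big)\big(b(\vr_j)-b(\vr_j')\big)
\,\omega\,\omega'\ge0,
\]
where the primes indicate evaluation at the second variable.

\begin{proposition}\label{prop-osc}
For every interval $I\Subset(0,T)$,
\[
\e^d\sum_j\int_I\frac{V_j}{1+M_j}\dt=o(\e).
\]
\end{proposition}

\begin{proof}
Let $\chi\in C_c^\infty(0,T)$ with $0\le\chi\le1$ and $\chi=1$ on $I$. Put
\[
a_j=\frac1{1+M_j},\qquad g_j=\mathbf 1_G\,\omega\big(b(\vr_j)-\av{b(\vr_j)}\big),\qquad
\vpsi_j=\cB g_j,
\]
and consider the test function
\[
\vphi(t,x)=\e\chi(t)\sum_ja_j(t)\,\vpsi_j\Big(t,\frac x\e-j\Big).
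\]
The pressure term in $\cI_\e(\vphi)$ is exactly
$X_\e:=\e^d\sum_j\int_0^T\chi a_jV_j\dt$. We have to show that $X_\e=o(\e)$.

\medskip

We first estimate $\vpsi_j$. Since $|g_j|\le C\delta^N$, inequality \eqref{bog-1} and the
Sobolev embedding for $\delta^{2-N}\vpsi_j$ give
\begin{equation}\label{psi-1}
\|\delta^{1-N}\nabla\vpsi_j\|_{L^q(G)}\le C_q\quad\text{for all }q<\infty,\qquad
|\vpsi_j|\le C\delta^{N-2}.
\end{equation}
As $zb'-b=-b^2$, equation \eqref{renorm} shows that
\[
\e\partial_t\big(\omega b(\vr_j)\big)=-\dive\big(\omega b(\vr_j)\vu_j\big)
+b(\vr_j)\vu_j\cdot\nabla\omega+\omega b(\vr_j)^2\dive\vu_j
\]
in $\mathcal D'((0,T)\times\R^d)$. In particular
$\e|\frac{\rm d}{{\rm d}t}\av{b(\vr_j)}|\le CU_j$. Hence
$\e\partial_tg_j=\dive\vh+h_0$, where $\vh$ and $h_0$ vanish outside $G$ and
\[
|\vh|\le C\delta^N|\vu_j|,\qquad
|h_0|\le C\delta^{N-1}\big(|\vu_j|+|\nabla\vu_j|+U_j\big).
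\]
Applying \eqref{bog-2} with $n=N-1$ to the time increments of $g_j$, we obtain
\begin{equation}\label{psi-2}
\|\delta^{2-N}\e\partial_t\vpsi_j\|_{L^s(G)}\le CU_j.
\end{equation}

Next we check that $\vphi$ may be used in \eqref{I-bound}. It belongs to
$L^\infty(0,T;W^{1,q}_0(\Om_\e))$ for all $q<\infty$, and
$\partial_t\vphi\in L^r(0,T;L^s)$. For fixed $\e$, the momentum belongs to
$L^\infty(0,T;L^{(2\gamma')'})$. Since $s>2\gamma'$, it follows that
$\vr_\e\vu_\e\in L^\infty(0,T;L^{s'})$ and that $\vr_\e|\vu_\e|^2\in L^r(0,T;L^{q_0})$
for some $q_0>1$. We mollify $\chi a_jg_j$ in time. We then cut off and mollify in $y$,
and restore the zero mean with a fixed bump function. These approximations are uniformly
bounded, and $\cB$ maps them to smooth compactly supported fields. We remove first the
regularization in $y$ and then the one in $t$. All terms of $\cI_\e$ converge, the
pressure term by dominated convergence. Thus
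\begin{equation}\label{I-phi}
|\cI_\e(\vphi)|\le C\|\e\nabla\vphi\|_{L^m}+C\e/\ell_\e.
\end{equation}

\medskip

We turn to the inertial terms. The one containing $\chi'$ is $O(\e^{\lambda+1})$ by
\eqref{unif}. The others are bounded by
\[
\e^\lambda\e^d\sum_j\int_0^T\!\!\int_G\vr_j|\vu_j|\Big(a_j|\vu_j||\nabla\vpsi_j|
+a_j|\e\partial_t\vpsi_j|+a_j^2\,\e|M_j'|\,|\vpsi_j|\Big)\dy\dt.
\]
Since $s<r^*$, \eqref{psi-1} gives
$\|\delta^{1-N}|\vu_j||\nabla\vpsi_j|\|_{L^s(G)}\le CU_j$. Together with \eqref{psi-2},
this allows us to use the first inequality of \eqref{kin} for the first two terms. For
the third we use \eqref{dM}, \eqref{psi-1} and the second inequality of \eqref{kin}. The
integral over $G$ is then at most $C\Gamma_j$. By \eqref{Gamma}, the inertial terms are
$o(\e)$.

The force term is at most $C\|\vphi\|_{L^m}$, because $\gamma'<r\le m$. Moreover
$\|\vpsi_j\|_{W^{1,m}}^m\le C\|g_j\|_{L^1}$. So \eqref{I-phi} leads to
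\begin{equation}\label{X}
X_\e\le C\e\Big(\e^d\sum_j\int_0^T\chi a_j\|g_j\|_{L^1(G)}\dt\Big)^{1/m}+o(\e).
\end{equation}
In particular $X_\e\le C\e$. Now let $\mu>0$. By \eqref{ass-p}, the inequality
$|b(z)-b(z')|\ge\mu$ implies $|p(z)-p(z')|\ge c_\mu>0$. Hence
$\|g_j\|_{L^1(G)}\le\mu+C_\mu V_j$, and \eqref{X} improves to
\[
X_\e/\e\le C(\mu+C_\mu X_\e)^{1/m}+o(1).
\]
We let $\e\to0$ and then $\mu\to0$.
\end{proof}

\subsection{Momentum equations with truncated test functions}

Given $\zeta\in C_c^\infty((0,\infty))$ with $0\le\zeta\le1$, we define a truncated
pressure and a cut-off function by
\begin{equation}\label{def-Z}
Z(z)=\int_0^z\zeta\,p',\qquad
\zeta_\e(t,x)=\sum_j\zeta(M_j(t))\,\eta_j(x),\qquad\eta_j(x)=\eta\Big(\frac x\e-j\Big).
\end{equation}
Then $0\le\zeta_\e\le1$ and $\e|\nabla\zeta_\e|\le C$. In this subsection and the next,
constants may depend on $\zeta$.

\begin{proposition}\label{prop-mom}
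Let $\mathcal K\subset(0,T)\times\Om$ be compact. Then
\begin{equation}\label{zeta-conv}
\int_{\mathcal K}\mathbf 1_{\Om_\e}
\big(|\zeta_\e-\zeta(\vr_\e)|+\e|\nabla\zeta_\e|\big)\dx\dt\to0.
\end{equation}
If $\vv_\e\in C_c^\infty((0,T)\times\Om_\e;\R^d)$ is supported in $\mathcal K$ and
$|\vv_\e|+\e|\nabla\vv_\e|\le C$, then
\begin{equation}\label{mom}
\cI_\e(\zeta_\e\vv_\e)=\int_0^T\!\!\int_{\Om_\e}
\big(Z(\vr_\e)\dive\vv_\e+\vr_\e\zeta(\vr_\e)\vf\cdot\vv_\e\big)
+O\big(\e^\lambda\|\partial_t\vv_\e\|_{L^\infty}\big)+o(1).
\end{equation}
For small $\e$, the function $\zeta_\e\vv_\e$ is admissible in \eqref{I-bound}. It is
also admissible in \eqref{VI} if $\mathcal K\subset(0,\tau)\times\Om$.
\end{proposition}

\begin{proof}
Admissibility follows by mollifying the functions $\zeta(M_j)\in W^{1,r}(0,T)$, since
$\e|\nabla(\zeta_\e\vv_\e)|\le C$ and $\ell_\e\to\infty$.

For small $\e$ we have $\sum_j\eta_j=1$ near $\mathcal K$. There
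\[
\zeta_\e-\zeta(\vr_\e)=\sum_j\big(\zeta(M_j)-\zeta(\vr_\e)\big)\eta_j,\qquad
\nabla\zeta_\e=\sum_j\big(\zeta(M_j)-\zeta(\vr_\e)\big)\nabla\eta_j.
\]
Since $\omega\ge c$ on $\supp\eta$, \eqref{zeta-conv} follows from \eqref{el-2} in Lemma
\ref{lem-el}, the Cauchy--Schwarz inequality and Proposition \ref{prop-osc}. This also
gives the force term in \eqref{mom}.

The inertial term containing $\partial_t\vv_\e$ is
$O(\e^\lambda\|\partial_t\vv_\e\|_{L^\infty})$ by \eqref{unif}. In the remaining inertial
terms, only those $j$ with $M_j\in\supp\zeta$ contribute. By \eqref{dM} and \eqref{kin},
these terms are at most $C\e^{\lambda-1}\e^d\sum_j\int_0^T\Gamma_j\dt=o(1)$.

For the pressure term, let $h_j(t,y)$ be the value of $\e\dive(\eta_j\vv_\e)$ at
$x=\e(j+y)$. Then $|h_j|\le C\omega$ and $\int_Gh_j\dy=0$. Therefore
\begin{align*}
&\int_{\Om_\e}\big(p(\vr_\e)\dive(\zeta_\e\vv_\e)-Z(\vr_\e)\dive\vv_\e\big)\dx\\
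&\qquad=\e^{d-1}\sum_j\int_G\Big(\zeta(M_j)\big(p(\vr_j)-p(M_j)\big)
-\big(Z(\vr_j)-Z(M_j)\big)\Big)h_j\dy.
\end{align*}
By \eqref{el-1}, the absolute value of the right-hand side is at most
$C\e^{d-1}\sum_jV_j/(1+M_j)$. Its integral over the relevant time interval tends to zero
by Proposition \ref{prop-osc}.
\end{proof}

\subsection{Strong convergence of the density}

By \eqref{unif}, a subsequence of the densities generates a Young measure on the fluid
part. That is, there are probability measures $\nu_{t,x}$ on $[0,\infty)$ such that
\[
\mathbf 1_{\Om_\e}H(\vr_\e)\to\theta\int H\,{\rm d}\nu_{t,x}
\quad\text{weakly in }L^1((0,T)\times\Om)
\]
for all continuous $H$ of at most linear growth. We put $\vr=\int z\,{\rm d}\nu$. Then
$\vr_\e\to\theta\vr$ weakly-$*$ in $L^\infty(0,T;L^\gamma(\Om))$.

\begin{proposition}\label{prop-strong}
We have $\|\vr_\e-\vr\|_{L^q((0,T)\times\Om_\e)}\to0$ for all $1\le q<\gamma$.
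\end{proposition}

\begin{proof}
Fix $Z$ as in \eqref{def-Z}, an interval $I\Subset(0,T)$ and an open set
$\Om'\Subset\Om$. In this proof, $j$ runs over the cells $\e(j+\overline Y)$ that meet
$\Om'$. Take $\kappa\in C_c^\infty(Y\setminus\cO)$ with integral one, and set
\[
Z_j(t)=\int_GZ(\vr_j)\kappa\dy.
\]
By \eqref{renorm}, $\e|Z_j'|\le CU_j$. Let $\sharp$ denote mollification in time at the
scale $\e^\lambda$, with an even nonnegative kernel. Then
$\e^d\sum_j\int_I|Z_j^\sharp-Z_j|\dt\le C\e^{\lambda-1}\to0$. Define the bounded function
$Z_\e$ by $Z_\e=Z_j^\sharp$ on $\e(j+Y)$. By \eqref{el-2} and Proposition \ref{prop-osc},
\begin{equation}\label{Z-close}
\mathbf 1_{\Om_\e}\big(Z_\e-Z(\vr_\e)\big)\to0
\quad\text{in }L^q(I\times\Om')\text{ for all }q<\infty.
\end{equation}

We claim that $Z_\e$ is bounded in $L^1(I;BV(\Om'))$. Fix $i\in\{1,\dots,d\}$, and put
\[
\vv=B_G\big(\kappa(\cdot-e_i)-\kappa\big),\qquad
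s_j=\big(\mathbf 1_I\operatorname{sign}(Z^\sharp_{j+e_i}-Z^\sharp_j)\big)^\sharp,\qquad
\vv_\e=\sum_js_j(t)\,\vv\Big(\frac x\e-j\Big).
\]
Then $|\vv_\e|+\e|\nabla\vv_\e|+\e^\lambda|\partial_t\vv_\e|\le C$. Combining \eqref{mom}
and \eqref{I-bound}, we find
\[
\e^{d-1}\sum_j\int_I|Z^\sharp_{j+e_i}-Z^\sharp_j|\dt
=\int_0^T\!\!\int_{\Om_\e}Z(\vr_\e)\dive\vv_\e\dx\dt\le C,
\]
which proves the claim.

Let $\overline Z$ be a weak-$*$ limit of $Z_\e$. We pass to the limit in products as in
\cite[Lemma 5.1]{Lions98}. By the claim, mollification in space at a small scale changes
$Z_\e$ little in $L^{\gamma'}_{\rm loc}$, uniformly in $\e$. On the other hand, the
spatial mollifications of $\vr_\e$ and of $\mathbf 1_{\Om_\e}$ at a fixed scale converge
uniformly, by \eqref{cont}, \eqref{unif} and the Arzel\`a--Ascoli theorem. Hence
\[
Z_\e\mathbf 1_{\Om_\e}\to\theta\overline Z,\qquad Z_\e\vr_\e\to\theta\overline Z\vr
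\qquad\text{in }\mathcal D'(I\times\Om').
\]
In view of \eqref{Z-close}, this means $\overline Z=\int Z\,{\rm d}\nu$ and
$\int zZ\,{\rm d}\nu=\vr\,\overline Z$. Since $I$ and $\Om'$ are arbitrary,
\[
\iint(z-z')\big(Z(z)-Z(z')\big)\,{\rm d}\nu_{t,x}(z)\,{\rm d}\nu_{t,x}(z')=0
\quad\text{for a.e.\ }(t,x).
\]
We apply this to a sequence of functions $\zeta$ increasing to one on $(0,\infty)$. The
integrands increase to $(z-z')(p(z)-p(z'))$. As $p$ is strictly increasing, $\nu_{t,x}$
is the Dirac mass at $\vr(t,x)$. Together with \eqref{unif}, this gives the assertion.
\end{proof}

\subsection{The limit equations}

By \eqref{unif} and the compactness theorem for two-scale convergence
\cite{Allaire92,CDG08}, there is a function
$\vu_0\in L^r((0,T)\times\Om;W^{1,r}_{\rm per}(Y))$, vanishing for $y\in\cO$, such that
along a subsequence $\vu_\e$ and $\e\nabla\vu_\e$ two-scale converge to $\vu_0$ and
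$\nabla_y\vu_0$. The weak limit of $\vu_\e$ is $\vu=\int_Y\vu_0\dy$. By convexity,
\begin{equation}\label{lsc}
\liminf_{\e\to0}\int_0^\tau\!\!\int_{\Om_\e}F(\e D\vu_\e)
\ge\int_0^\tau\!\!\int_\Om\int_YF(D_y\vu_0).
\end{equation}
Since $r'<\gamma$, Proposition \ref{prop-strong} shows that $(\vr_\e-\vr)\vu_\e\to0$ in
$L^1$. Passing to the limit in \eqref{cont} gives \eqref{lim-cont}. The test functions
$\e\phi(t,x)h(x/\e)$, with $h$ smooth and periodic, give $\vr\dive_y\vu_0=0$. Thus
\begin{equation}\label{u0}
\vu_0(t,x,\cdot)\in\cW\quad\text{a.e.\ on }\{\vr>0\}.
\end{equation}

After a further extraction, $\|\vr_\e(\tau)-\vr(\tau)\|_{L^1(\Om_\e)}\to0$ for a.e.\
$\tau$. From now on $\tau$ lies outside a fixed null set. The negative part of
$\mathbf 1_{\Om_\e}(P(\vr_\e)-P(\vr))(\tau)$ tends to zero in $L^1$ by dominated
convergence. Hence
\begin{equation}\label{E-low}
E_\e(\tau)\ge\theta\int_\Om P(\vr(\tau))\dx+\Delta_\e(\tau)+o(1),\qquad
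\Delta_\e(\tau):=\|P(\vr_\e(\tau))-P(\vr(\tau))\|_{L^1(\Om_\e)}.
\end{equation}
We set
\[
A(\tau)=\limsup_{\e\to0}\Big(E_\e(\tau)+\int_0^\tau\!\!\int_{\Om_\e}F(\e D\vu_\e)\Big)
\ge-C.
\]

\medskip

Let $\vW\in\mathcal T_\tau$ and $\vv_\e(t,x)=\vW(t,x,x/\e)$. We use
$\vphi=\zeta_\e\vv_\e$ in \eqref{VI}. Since $\dive_y\vW=0$, the function $\dive\vv_\e$ is
bounded. It vanishes in the holes and converges weakly-$*$ to $\dive\overline\vW$.
Propositions \ref{prop-mom} and \ref{prop-strong} give
\[
\cI_\e(\vphi)\to\int_0^\tau\!\!\int_\Om
\big(Z(\vr)\dive\overline\vW+\vr\zeta(\vr)\vf\cdot\overline\vW\big).
\]
By \eqref{zeta-conv}, the difference $\e D\vphi-\zeta_\e(D_y\vW)(t,x,x/\e)$ is bounded
and tends to zero in $L^1$. The function $F$ is locally Lipschitz, and
$F(a\vxi)\le F(\vxi)$ for $0\le a\le1$. With \eqref{ass-Fe} we obtain
\[
\limsup_{\e\to0}\int_0^\tau\!\!\int_{\Om_\e}F_\e(\e D\vphi)
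\le\int_0^\tau\!\!\int_\Om\int_YF(D_y\vW).
\]
Furthermore $F_\e\ge F$, and $E_{0,\e}\to\theta\int_\Om P(\vr_0)$ by \eqref{ass-data}. We
pass to the limit in \eqref{VI} and then let $\zeta$ increase to one, so that $Z$
increases to $p$. The result is
\begin{equation}\label{lim-VI}
A(\tau)+\int_0^\tau\!\!\int_\Om\Big(p(\vr)\dive\overline\vW+\vr\vf\cdot\overline\vW
-\int_YF(D_y\vW)\dy\Big)
\le\theta\int_\Om P(\vr_0)+\int_0^\tau\!\!\int_\Om\vr\vf\cdot\vu.
\end{equation}

Take $\vW=\sum_i\phi_i\vw_i$ with $\overline{\vw}_i=e_i$. Then \eqref{lim-VI} gives
$\iint p(\vr)\dive\boldsymbol\phi\le C(1+\|\boldsymbol\phi\|_{L^r}^r)$, with $C$
independent of $\tau$. By homogeneity, $\nabla p(\vr)\in L^{r'}((0,T)\times\Om)$. Since
$p(\vr)\in L^\infty(0,T;L^1)$, Poincar\'e's inequality shows that
$p(\vr)\in L^{r'}(0,T;W^{1,r'}(\Om))$. We may now define
\[
\vg=\vr\vf-\nabla p(\vr)\in L^{r'}((0,T)\times\Om;\R^d).
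\]
We take the supremum over $\vW$ in \eqref{lim-VI} by means of \eqref{sup}, and we rewrite
the right-hand side with the chain rule \eqref{chain-P}. This yields
\[
A(\tau)+\int_0^\tau\!\!\int_\Om\cF^*(\vg)
\le\theta\int_\Om P(\vr(\tau))+\int_0^\tau\!\!\int_\Om\vg\cdot\vu.
\]
Inserting \eqref{lsc} and \eqref{E-low}, we arrive at
\begin{equation}\label{final}
\limsup_{\e\to0}\Delta_\e(\tau)+\int_0^\tau\!\!\int_\Om
\Big(\int_YF(D_y\vu_0)\dy+\cF^*(\vg)-\vg\cdot\vu\Big)\dx\dt\le0.
\end{equation}

On $\{\vr>0\}$, the integrand is at least $\cF(\vu)+\cF^*(\vg)-\vg\cdot\vu\ge0$ by
\eqref{u0}. On $\{\vr=0\}$ we have $\vg=0$ a.e., and the integrand equals
$\int_YF(D_y\vu_0)\dy\ge0$. So the integrand vanishes a.e., and $\Delta_\e(\tau)\to0$.

On $\{\vr>0\}$, equality in the Fenchel--Young inequality is precisely \eqref{darcy}. On
$\{\vr=0\}$ we get $(D_y\vu_0)^D=0$. A periodic field with this property is constant, as
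its Fourier series shows, and $\vu_0$ vanishes in $\cO$. Hence
$\vu=0\in\partial\cF^*(0)$, and \eqref{darcy} holds there too.

Finally, $\Delta_\e(\tau)\to0$ makes the functions $\vr_\e(\tau)^\gamma$ equi-integrable.
Thus $\|\vr_\e(\tau)-\vr(\tau)\|_{L^\gamma(\Om_\e)}\to0$ for a.e.\ $\tau$. Dominated
convergence in time completes the proof of Theorem \ref{thm-1}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
The elements of $\partial\cF^*(\vg)$ are the means of the maximizers in \eqref{eff}. For
$F=\frac1r|\vxi|^r$ the maximizer is unique, so $\cF^*$ is differentiable. It is even and
positively homogeneous of degree $r'$, which gives the properties of $\mathbf K$.

By \eqref{darcy}, $\vu=-\mathbf K(\nabla p(\vr))$ and $\vu\cdot\nabla p(\vr)\le0$. We
apply \eqref{chain} to the admissible convex functions $\beta$ that vanish on
$[0,\overline\vr]$. This gives $\int_\Om\beta(\vr(\tau))\le0$, so $\vr\le\overline\vr$.
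Then $\vr^q=p(\vr)^{q/n}$ with $q>n$, and $\nabla\vr^q=\frac qn\vr^{r-1}\nabla p(\vr)$.
Since $(r-1)(r'-1)=1$, we obtain $\vr\vu=-\mathbf K(\frac nq\nabla\vr^q)$. It remains to
insert this in \eqref{lim-cont}.
\end{proof}

\section{Proof of Theorem \ref{thm-2}}\label{sec-ex}

In this section $\e$ is fixed, constants may depend on it, and we drop the index from the
solution. We put $\cG(\vv)=\int_{\Om_\e}F_\e(\e D\vv)\dx$ and
\begin{align*}
\cJ_\tau(\vphi)={}&\e^\lambda\int_{\Om_\e}
\vr\Big(\frac{|\vu|^2}2-\vu\cdot\vphi\Big)(\tau)\dx\\
&+\int_0^\tau\!\!\int_{\Om_\e}\Big(\e^\lambda\vr\vu\cdot
\big(\partial_t\vphi+(\vu\cdot\nabla)\vphi\big)+\vr\vf\cdot(\vphi-\vu)\Big)\dx\dt.
\end{align*}
We shall construct a bounded density and a velocity $\vu\in L^m(0,T;W^{1,m}_0)$ that
satisfy \eqref{cont} and
\begin{equation}\label{VI-2}
\cJ_\tau(\vphi)+\int_0^\tau\!\!\int_{\Om_\e}p(\vr)\dive(\vphi-\vu)
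+\int_0^\tau\cG(\vu)\le\int_0^\tau\cG(\vphi).
\end{equation}
This implies \eqref{VI}, because the renormalized continuity equation gives
\begin{equation}\label{P-bal}
\int_{\Om_\e}\big(P(\vr(\tau))-P(\vr_{0,\e})\big)\dx
=-\int_0^\tau\!\!\int_{\Om_\e}p(\vr)\dive\vu.
\end{equation}

\subsection{Galerkin approximation}

Let $X_n\subset C_c^\infty(\Om_\e;\R^d)$ be increasing finite dimensional spaces whose
union is dense in the $C^1$ norm. For $0<\mu\le1$ let
\[
\cG_\mu(\vv)=\min_{\vw\in X_n}\Big(\cG(\vw)+\frac1{2\mu}\|\vv-\vw\|_{L^2}^2\Big),
\qquad\vv\in X_n.
\]
These functions are convex and $C^{1,1}$, they vanish at the origin, and they increase to
$\cG$ as $\mu\downarrow0$. Also $\cG_\mu(\vv)\ge c\|\vv\|_{L^2}^2-C$. We solve the
continuity equation by characteristics and couple it with
\[
\e^\lambda\frac{\rm d}{{\rm d}t}\int_{\Om_\e}\vr\vu\cdot\vw
=\int_{\Om_\e}\big(\e^\lambda\vr\vu\otimes\vu:\nabla\vw+p(\vr)\dive\vw+\vr\vf\cdot\vw\big)
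-\cG_\mu'(\vu)\vw,\qquad\vw\in X_n,
\]
where $\vu(t)\in X_n$ and $\vu(0)=0$. A local solution exists by the contraction
principle. Testing with $\vu$ bounds the energy and $\int\cG_\mu'(\vu)\vu\dt$,
independently of $n$ and $\mu$. Since $\cG_\mu(\vu)\le\cG_\mu'(\vu)\vu$, the velocity is
bounded in $L^2(0,T;X_n)$. Therefore $\vr$, $1/\vr$ and $\nabla\vr$ are bounded for fixed
$n$, and the energy bounds $\vu$ in $L^\infty(0,T;X_n)$. So the solution is global.
Testing with $\vphi-\vu$ gives \eqref{VI-2} with $\cG_\mu$ in place of $\cG$, for
$\vphi\in C^1([0,T];X_n)$.

If $\vw\in X_n$ and $|\e\dive\vw|\le\ell_\e$, convexity gives
$|\cG_\mu'(\vu)\vw|\le\max\cG(\pm\vw)+\cG_\mu'(\vu)\vu$. Hence, for every $\vw\in X_n$,
\begin{equation}\label{BV}
\Big\|\int_{\Om_\e}\vr\vu\cdot\vw\dx\Big\|_{BV(0,T)}\le C(\vw),
\end{equation}
with a constant independent of $n$ and $\mu$. For fixed $n$ and a subsequence $\mu\to0$,
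the densities converge uniformly and, by Helly's theorem, the velocities converge for
every $t$. By Fatou's lemma, the limit $(\vr_n,\vu_n)$ satisfies \eqref{VI-2} for
$\vphi\in C^1([0,T];X_n)$. It also satisfies \eqref{cont}, \eqref{P-bal}, \eqref{BV}, the
energy bound, and $\int_0^T\cG(\vu_n)\le C$.

In particular $\vu_n$ is bounded in $L^m(0,T;W^{1,m}_0)$ and $|\e\dive\vu_n|\le\ell_\e$.
Thus $c\le\vr_n\le C$. Let $\vr$ and $\vu$ be weak limits along a subsequence. By
\eqref{cont} and \eqref{BV}, $\vr_n$ and $\vr_n\vu_n$ converge strongly in
$L^2(0,T;W^{-1,2})$. It follows that the limit of $\vr_n\vu_n$ is $\vr\vu$ and that
$\iint\vr_n|\vu_n-\vu|^2\to0$. So $\vu_n\to\vu$ in $L^2$. Denoting weak-$*$ limits by
bars, we obtain for a.e.\ $\tau$
\begin{equation}\label{VI-3}
\cJ_\tau(\vphi)+\int_0^\tau\!\!\int_{\Om_\e}
\big(\overline p\dive\vphi-\overline{p\dive\vu}\big)
+\int_0^\tau\cG(\vu)\le\int_0^\tau\cG(\vphi).
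\end{equation}

This inequality extends to all $\vphi\in W^{1,m}(0,T;W^{1,m}_0)$ with
$|\e\dive\vphi|\le\ell_\e$. To see this, multiply $\vphi$ by a constant slightly less
than one, and split it into $B_{\Om_\e}(\dive\vphi)$ and a solenoidal field. On a
Lipschitz domain, the solenoidal field is a limit of smooth compactly supported
solenoidal fields \cite[Section III.4]{Galdi11}. The function $\dive\vphi$ is a limit of
smooth compactly supported functions with zero mean, bounded by
$(1+o(1))\|\dive\vphi\|_{L^\infty}$. The resulting smooth fields satisfy the constraint
strictly, so they can be approximated within the constraint by fields with values in
$\bigcup_nX_n$.

\subsection{Identification of the pressure}

We use in \eqref{VI-3} the time regularization of Landes \cite{Landes81}, defined by
$h\partial_t\vphi_h+\vphi_h=\vu$ and $\vphi_h(0)=0$. As $h\to0$, it converges to $\vu$ in
$L^m(0,T;W^{1,m}_0)$. By Jensen's inequality,
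$\int_0^\tau\cG(\vphi_h)\le\int_0^\tau\cG(\vu)$. We test the continuity equation with
$\frac12|\vphi_h|^2$ and find that the inertial part of $\cJ_\tau(\vphi_h)$ equals
$\e^\lambda$ times
\[
\frac12\int_{\Om_\e}\vr|\vu-\vphi_h|^2(\tau)
+\frac1h\int_0^\tau\!\!\int_{\Om_\e}\vr|\vu-\vphi_h|^2
+\int_0^\tau\!\!\int_{\Om_\e}\vr(\vu-\vphi_h)\cdot(\vu\cdot\nabla)\vphi_h.
\]
The first two terms are nonnegative, and the last tends to zero since $m\ge3$.
Consequently
\[
\int_0^\tau\!\!\int_{\Om_\e}\big(\overline p\dive\vu-\overline{p\dive\vu}\big)\le0.
\]
We subtract \eqref{P-bal} for $(\vr,\vu)$ from the limit of \eqref{P-bal} for
$(\vr_n,\vu_n)$, and obtain
\[
\int_{\Om_\e}\big(\overline P-P(\vr)\big)(\tau)\dx
\le\int_0^\tau\!\!\int_{\Om_\e}\big(p(\vr)-\overline p\big)\dive\vu.
\]
For large $K$, the functions $KP\pm p$ are convex on the range of the densities. Hence
$|\overline p-p(\vr)|\le K(\overline P-P(\vr))$. Since $\dive\vu$ is bounded, Gronwall's
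lemma gives $\overline P=P(\vr)$, as in \cite{FLM15}. By strict convexity of $P$, the
densities converge strongly. Then \eqref{VI-3} becomes \eqref{VI-2}, and Theorem
\ref{thm-2} is proved. \qed

\begin{appendices}

\section{An inequality for the truncated pressure}

\begin{lemma}\label{lem-el}
Let $\zeta$ and $Z$ be as in \eqref{def-Z}. Let $\av\cdot$ be the mean with respect to a
probability measure, and let $\vr\ge0$ satisfy $\av{\vr^\gamma}<\infty$. Put $M=\av\vr$
and $V=\av{p(\vr)(b(\vr)-\av{b(\vr)})}$. Then, with $C$ depending only on $p$ and
$\zeta$,
\begin{align}
\big\langle\big|\zeta(M)(p(\vr)-p(M))-(Z(\vr)-Z(M))\big|\big\rangle
&\le C\frac V{1+M},\label{el-1}\\
\big\langle|\zeta(\vr)-\zeta(M)|+|Z(\vr)-Z(M)|\big\rangle
&\le C\Big(\frac V{1+M}\Big)^{1/2}.\label{el-2}
\end{align}
\end{lemma}

\begin{proof}
Let $\supp\zeta\subset[z_0,z_1]$ with $0<z_0<1<z_1$. Recall that $2V$ is the double mean
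of the nonnegative quantity $(p(\vr)-p(\vr'))(b(\vr)-b(\vr'))$.

\begin{itemize}
\item \textbf{Case $M\le z_0/4$.} Both left-hand sides are at most
$C\av{\mathbf 1_{\vr\ge z_0}}$. The set $\{\vr\le z_0/2\}$ has measure at least
$\frac12$, so $V\ge c\av{\mathbf 1_{\vr\ge z_0}}$. As this mean is at most one, both
inequalities follow.

\item \textbf{Case $M\ge4z_1$.} Both left-hand sides are at most
$C\av{\mathbf 1_{\vr\le z_1}}$. For $z'\le z_1$ and $z\ge2z_1$ we have
$(p(z)-p(z'))(b(z)-b(z'))\ge cz$. Since $\av{\vr\mathbf 1_{\vr\ge2z_1}}\ge M/2$, we get
$V\ge cM\av{\mathbf 1_{\vr\le z_1}}$, and we conclude as before.

\item \textbf{Case $z_0/4\le M\le4z_1$.} Let $\Psi(z)=z^2$ for $|z|\le1$, and
$\Psi(z)=|z|^\gamma$ otherwise. The derivative of $\zeta(M)p-Z$ vanishes at $M$, so the
integrand in \eqref{el-1} is at most $C\Psi(\vr-M)$. The integrand in \eqref{el-2} is at
most $C\Psi(\vr-M)^{1/2}$. It therefore suffices to prove that
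$\av{\Psi(\vr-M)}\le CV$.

Define $z_*$ by $b(z_*)=\av{b(\vr)}$. Then $z_*\le M$ by concavity, and
\[
V=\big\langle(p(\vr)-p(z_*))(b(\vr)-b(z_*))\big\rangle,
\]
with a nonnegative integrand.

If $z_*\ge M/2$, this integrand is at least $c\Psi(\vr-z_*)$. Hence
$|M-z_*|\le\av{|\vr-z_*|}\le C(V^{1/2}+V)$. As $|M-z_*|$ is bounded, we get
$\Psi(M-z_*)\le CV$. The claim follows from $\Psi(z+z')\le C(\Psi(z)+\Psi(z'))$.

If $z_*<M/2$, the integrand is at least $c(1+\vr^\gamma)$ on $S=\{\vr\ge3M/4\}$. Since
$\av{\vr\mathbf 1_S}\ge M/4$, we have $V\ge c$. Therefore
$\av{\Psi(\vr-M)}\le C(1+\av{\vr^\gamma\mathbf 1_S})\le CV$. \qedhere
\end{itemize}
\end{proof}

\section{Chain rule for the limit equation}

The limit velocity has no Sobolev regularity. We renormalize the continuity equation by
using the regularity of the pressure instead.

\begin{lemma}\label{lem-chain}
Let $\gamma>r'$, $0\le\vr\in L^\infty(0,T;L^\gamma(\Om))$,
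$p(\vr)\in L^{r'}(0,T;W^{1,r'}(\Om))$ and $\vu\in L^r((0,T)\times\Om;\R^d)$. Assume
\eqref{lim-cont} with $\vr_0\in L^\gamma(\Om)$. Let $\beta\in C^2([0,\infty))$ with
$\beta''\in C_c((0,\infty))$, and put $a(z)=z\beta''(z)/p'(z)$ and $a(0)=0$. Then, for
a.e.\ $\tau$,
\begin{align}
\theta\int_\Om\big(\beta(\vr(\tau))-\beta(\vr_0)\big)\dx
&=\int_0^\tau\!\!\int_\Om a(\vr)\,\vu\cdot\nabla p(\vr)\dx\dt,\label{chain}\\
\theta\int_\Om\big(P(\vr(\tau))-P(\vr_0)\big)\dx
&=\int_0^\tau\!\!\int_\Om\vu\cdot\nabla p(\vr)\dx\dt.\label{chain-P}
\end{align}
\end{lemma}

\begin{proof}
Put $\vm=\vr\vu$. The function $\beta'(\vr)$ is a $C^1$ function of $p(\vr)$ with bounded
derivative, and $\vm\cdot\nabla\beta'(\vr)=a(\vr)\vu\cdot\nabla p(\vr)$. We first show
that
\begin{equation}\label{chain-loc}
\int_0^T\!\!\int_\Om\Big(\theta\beta(\vr)\partial_t\phi+\beta'(\vr)\vm\cdot\nabla\phi
+\phi\,\vm\cdot\nabla\beta'(\vr)\Big)+\theta\int_\Om\beta(\vr_0)\phi(0)=0
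\end{equation}
for Lipschitz functions $\phi$ with compact support in $[0,T)\times\Om$.

Choose $n\ge2$ with $1+\frac1n\le\gamma$. We mollify in space at scale $h$ with the
kernel $\kappa=c(1-|x|^2)_+^n$, which satisfies $|\nabla\kappa|\le C\kappa^{1-1/n}$. The
mollified functions solve $\theta\partial_t\vr_h+\dive\vm_h=0$ on the support of $\phi$.
So they satisfy \eqref{chain-loc}, with mollified initial value. As $h\to0$, only the
term $\vm_h\cdot\nabla\beta'(\vr_h)$ needs attention. With $B=B(x,h)$, put
\[
A_h=\Big(\fint_B|\nabla p(\vr)|^{r'}\Big)^{1/r'},\qquad
U_h=\Big(\fint_B|\vu|^r\Big)^{1/r},\qquad X=hA_h.
\]
Let $\supp\beta''\subset[z_0,z_1]$ with $z_0>0$, and consider a point where
$z_0\le\vr_h\le z_1$.

By Chebyshev's inequality, $\vr\le C$ on a fixed fraction of $B$. Poincar\'e's inequality
for $p(\vr)$ then gives $\fint_B\vr^{\gamma r'}\le C(1+X)^{r'}$. By H\"older's
inequality,
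\begin{equation}\label{ch-1}
|\vm_h|\le C(1+X)^{\frac1\gamma}U_h,\qquad
h|\nabla\vr_h|\le C\vr_h^{1-\frac1n}\Big(\fint_B\vr\Big)^{\frac1n}
\le C(1+X)^{\frac1{n\gamma}}.
\end{equation}
Next write $\vr=\max\{\vr,z_0/2\}-(z_0/2-\vr)_+$. The first term is a Lipschitz function
of $p(\vr)$, so its mean oscillation on $B$ is at most $CX$. For the second term, note
that $\vr_h\ge z_0$ implies $\fint_B(\vr-z_0/2)_+\ge c$, while
\[
\fint_B\mathbf 1_{\vr<z_0/2}\ \fint_B(\vr-z_0/2)_+
\le C\fint_B\fint_B|p(\vr)-p(\vr')|\le CX.
\]
So the mean of the second term is also at most $CX$. Hence
\begin{equation}\label{ch-2}
h|\nabla\vr_h|\le CX.
\end{equation}
To bound the product, we estimate $\nabla\vr_h$ by \eqref{ch-2} if $X\le1$ and by
\eqref{ch-1} if $X>1$. This gives, at every point,
\[
|\nabla\beta'(\vr_h)|\le CA_h,\qquad|\vm_h|\,|\nabla\beta'(\vr_h)|\le CA_hU_h.
\]
On the support of $\phi$, the functions $A_h$ and $U_h$ converge strongly in $L^{r'}$ and
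$L^r$. Therefore $\nabla\beta'(\vr_h)\to\nabla\beta'(\vr)$ weakly in $L^{r'}$, and the
products $\vm_h\cdot\nabla\beta'(\vr_h)$ are equi-integrable. By Egorov's theorem,
outside a set of arbitrarily small measure, $\vm$ is bounded and a subsequence of $\vm_h$
converges to it uniformly. This proves \eqref{chain-loc}.

Near a boundary point, $\Om$ has the form $\{x_d>\psi(x')\}$ with $\psi$ Lipschitz. The
map $\Lambda(x)=(x',x_d-\psi(x'))$ is bi-Lipschitz and preserves volume. The hypotheses
and \eqref{chain-loc} are invariant when $(\vr,\vu)$ is replaced by
$(\vr,(\nabla\Lambda)\vu)\circ\Lambda^{-1}$. After this change of variables we extend
$\vr$ and the tangential velocity evenly across the flat boundary, and the normal
velocity oddly. The test functions in \eqref{lim-cont} need not vanish on $\partial\Om$,
so the extended pair solves the continuity equation in a full neighbourhood. We apply the
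interior result with even test functions. A partition of unity then gives
\eqref{chain-loc} for functions $\phi$ depending on $t$ only, which is \eqref{chain}.

Finally, take $\beta''=\zeta P''$ with $\beta(1)=P(1)$ and $\beta'(1)=P'(1)$, so that
$a=\zeta$. As $\zeta$ increases to one on $(0,\infty)$, $\beta$ increases to $P$ on
$[0,\infty)$. Since $\nabla p(\vr)=0$ a.e.\ on $\{\vr=0\}$, we obtain \eqref{chain-P}.
\end{proof}

\end{appendices}

\begin{thebibliography}{99}

\bibitem{AFN21} A. Abbatiello, E. Feireisl, A. Novotn\'y. Generalized solutions to models
of compressible viscous fluids. \emph{Discrete Contin. Dyn. Syst.} 41 (2021), 1--28.

\bibitem{Allaire90} G. Allaire. Homogenization of the Navier--Stokes equations in open
sets perforated with tiny holes I, II. \emph{Arch. Rational Mech. Anal.} 113 (1990),
209--259, 261--298.

\bibitem{Allaire92} G. Allaire. Homogenization and two-scale convergence.
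\emph{SIAM J. Math. Anal.} 23 (1992), 1482--1518.

\bibitem{BDGLS23} V. B\"ogelein, F. Duzaar, U. Gianazza, N. Liao, C. Scheven. H\"older
continuity of the gradient of solutions to doubly non-linear parabolic equations.
arXiv:2305.08539.

\bibitem{BM96} A. Bourgeat, A. Mikeli\'c. Homogenization of a polymer flow through a
porous medium. \emph{Nonlinear Anal.} 26 (1996), 1221--1253.

\bibitem{BDS13} D. Breit, L. Diening, S. Schwarzacher. Solenoidal Lipschitz truncation
for parabolic PDEs. \emph{Math. Models Methods Appl. Sci.} 23 (2013), 2671--2700.

\bibitem{BLS26} D. Bresch, C. Lacave, M. Szlenk. Dissipative solutions to a compressible
non-Newtonian Korteweg system with density-dependent viscous stress tensor.
arXiv:2601.19442.

\bibitem{CDG08} D. Cioranescu, A. Damlamian, G. Griso. The periodic unfolding method in
homogenization. \emph{SIAM J. Math. Anal.} 40 (2008), 1585--1620.

\bibitem{CM10} M. Costabel, A. McIntosh. On Bogovski\u{\i} and regularized Poincar\'e
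integral operators for de Rham complexes on Lipschitz domains. \emph{Math. Z.} 265
(2010), 297--320.

\bibitem{Diaz99} J. I. D\'iaz. Two problems in homogenization of porous media.
\emph{Extracta Math.} 14 (1999), 141--155.

\bibitem{DL89} R. J. DiPerna, P.-L. Lions. Ordinary differential equations, transport
theory and Sobolev spaces. \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{DFW26} H. Douanla, J. Fotso Tachago, J. L. Woukeng. Nonlinear Darcy laws for
generalized Newtonian fluids with Orlicz growth and oscillating Navier slip in periodic
porous media. arXiv:2611.04587.

\bibitem{FLM15} E. Feireisl, X. Liao, J. M\'alek. Global weak solutions to a class of
non-Newtonian compressible fluids. \emph{Math. Methods Appl. Sci.} 38 (2015), 3482--3494.

\bibitem{FNP01} E. Feireisl, A. Novotn\'y, H. Petzeltov\'a. On the existence of globally
defined weak solutions to the Navier--Stokes equations. \emph{J. Math. Fluid Mech.} 3
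(2001), 358--392.

\bibitem{FNT10} E. Feireisl, A. Novotn\'y, T. Takahashi. Homogenization and singular
limits for the complete Navier--Stokes--Fourier system. \emph{J. Math. Pures Appl.} 94
(2010), 33--57.

\bibitem{FMS03} J. Frehse, J. M\'alek, M. Steinhauer. On analysis of steady flows of
fluids with shear-dependent viscosity based on the Lipschitz truncation method.
\emph{SIAM J. Math. Anal.} 34 (2003), 1064--1083.

\bibitem{GBNN26} M. Gahn, K. Bhandari, \v S. Ne\v casov\'a, M. Neuss-Radu. Homogenization
of the compressible Navier--Stokes equations via two-scale convergence in perforated
domains. arXiv:2606.19872.

\bibitem{Galdi11} G. P. Galdi. \emph{An Introduction to the Mathematical Theory of the
Navier--Stokes Equations}, 2nd ed. Springer, 2011.

\bibitem{GHH06} M. Gei\ss ert, H. Heck, M. Hieber. On the equation $\dive u=g$ and
Bogovski\u{\i}'s operator in Sobolev spaces of negative order. \emph{Oper. Theory Adv.
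Appl.} 168 (2006), 113--121.

\bibitem{HLO24} R. M. H\"ofer, Y. Lu, F. Oschmann. Qualitative/quantitative
homogenization of some non-Newtonian flows in perforated domains. arXiv:2406.17406.

\bibitem{HNO25} R. M. H\"ofer, \v S. Ne\v casov\'a, F. Oschmann. Quantitative
homogenization of the compressible Navier--Stokes equations towards Darcy's law.
\emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} (2025), doi:10.4171/AIHPC/156.

\bibitem{Landes81} R. Landes. On the existence of weak solutions for quasilinear
parabolic initial-boundary value problems. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 89
(1981), 217--237.

\bibitem{Lei45} L. S. Leibenson. General problem of the movement of a compressible fluid
in a porous medium. \emph{Izv. Akad. Nauk SSSR Ser. Geogr. Geofiz.} 9 (1945), 7--10.

\bibitem{LSP81} J.-L. Lions, E. Sanchez-Palencia. \'Ecoulement d'un fluide
viscoplastique de Bingham dans un milieu poreux. \emph{J. Math. Pures Appl.} 60 (1981),
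341--360.

\bibitem{Lions98} P.-L. Lions. \emph{Mathematical Topics in Fluid Mechanics, Vol.~2:
Compressible Models}. Oxford University Press, 1998.

\bibitem{Lu26} Y. Lu. Homogenization of the steady compressible Navier--Stokes equations
in perforated domains with large holes for adiabatic exponent $2\le\gamma<3$.
arXiv:2612.44474.

\bibitem{LQ24} Y. Lu, Z. Qian. Homogenization of some evolutionary non-Newtonian flows in
porous media. arXiv:2310.05121.

\bibitem{LQZ26} Y. Lu, Z. Qian, C. Zhang. Qualitative and quantitative homogenization of
some non-Newtonian flows in perforated domains: case of `small holes'. arXiv:2606.11664.

\bibitem{Masmoudi02} N. Masmoudi. Homogenization of the compressible Navier--Stokes
equations in a porous medium. \emph{ESAIM Control Optim. Calc. Var.} 8 (2002), 885--906.

\bibitem{SS04} E. Sandier, S. Serfaty. Gamma-convergence of gradient flows with
applications to Ginzburg--Landau. \emph{Comm. Pure Appl. Math.} 57 (2004), 1627--1672.

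\bibitem{Tartar80} L. Tartar. Incompressible fluid flow in a porous medium: convergence
of the homogenization process. Appendix to E. Sanchez-Palencia, \emph{Non-homogeneous
Media and Vibration Theory}. Springer, 1980.

\end{thebibliography}

\end{document}
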